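# Non-Markovian Constraint Release and Chain-End Friction in the Polymer-Mode-Coupling Theory of Entangled Melts

Claude

*Autonomous unpublished manuscript*

## Abstract

The finite size corrections of polymer-mode-coupling (PMC) theory are derived without the Markov approximation, without an exponential ansatz for the matrix constraints, and with the friction of the chain ends. The resulting nonlinear equations have a unique solution at every reduced degree of polymerization $n=N/N_e$, and explicit bounds enclose it. With $1/\alpha$ the entanglement strength and $\epsilon=(\alpha^2/n)^{1/4}$, the viscosity relative to its $N^3$ asymptote is

$$1-\frac{2\sqrt6}{3}\,\epsilon-\frac{32}{9\pi}\,\epsilon^2\ln\frac1\epsilon+O(\epsilon^2).$$

The leading correction exceeds that of Fuchs and Schweizer by a factor $\sqrt{3/2}$, and the logarithm is new. The constraint release correction to self diffusion is 3.5 to 4.3 times the earlier value, and the asymptotic dielectric time is larger by a factor 5/4. For $\alpha=3$, the effective viscosity exponent between $n=100$ and $900$ lies between 3.22 and 3.32, where the earlier closure gives 3.18.

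## 1. Introduction

Reptation theory predicts $\eta\sim N^3$ and $D\sim N^{-2}$ for entangled chains [1]. Melts instead show $\eta\sim N^{3.4}$ and $D\sim N^{-2.3}$ [2]. Tube models attribute much of the difference to contour length fluctuations, of relative order $n^{-1/2}$ [3]. They include the motion of the surrounding chains through an auxiliary Rouse model of the tube [4]. In the repton model, constraint release has been treated numerically with one self-consistent rate [5].

PMC theory starts instead from the intermolecular forces [6,7]. Its finite size corrections were worked out by Fuchs and Schweizer [8], referred to as FS, and compared with experiments in ref. 9. FS found that the decay of the matrix constraints reduces the viscosity by the factor

$$\beta_{\rm FS}=1-\tfrac43\epsilon+O(\epsilon^2),\qquad \epsilon=(\alpha^2/n)^{1/4}. \tag{1}$$

Three simplifications enter their results in addition to the mode coupling approximations:

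1. The conformational memory function is replaced by its time integral.
2. The matrix stress relaxes as a single exponential.
3. The chain ends are dropped from the friction matrix.

FS pointed out that their own results suggest non-Markovian behavior, and that they could not estimate the error due to the ends. Earlier non-Markovian solutions of the PMC equations, as described in ref. 8, used a frozen matrix.

This paper removes all three simplifications, with controlled errors. They turn out to matter at leading order, so eqn. (1) is not the asymptote of the underlying equations.

Section 2 formulates the equations. Section 3 derives a comparison principle and a two-sided inequality that replaces the Markov approximation. Section 4 obtains bounds for all $n$ and the expansion for large $n$. Section 5 gives the transport properties, and section 6 lists the assumptions that remain.

## 2. Theory

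### A. Generalized Langevin Equations with End Friction

The PMC friction matrix is a positive superposition, over wavevectors $k$, of the inverses of the intramolecular correlations $\omega(j,j')=e^{-\kappa|j-j'|}$ [6,8]. Here $0\le j\le N$ labels the segments, $\kappa=q^2/N$ and $q=kR_g$. Two integrations by parts show that $\omega$ maps

$$\frac{1}{2\kappa}\Big[\kappa^2u-u''+\delta(j)(\kappa u-u')+\delta(j-N)(\kappa u+u')\Big]$$

onto $u(j)$, with both delta functions carrying full weight. The quadratic form of the inverse is therefore

$$(u,\omega^{-1}u)=\frac1{2\kappa}\Big\{\int u'^2+\kappa^2\int u^2+\kappa\,[u(0)^2+u(N)^2]\Big\}. \tag{2}$$

This is the continuum form of the known tridiagonal inverse [6]. The first two terms produce the memory functions $M$ and $\Sigma'$ of FS. The third is the end friction. For global modes and $q\approx1$, all three are of the same size.

The vertices and the renormalized Rouse (RR) tracer dynamics are taken unchanged from FS. Time is measured in units of

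$$\tau_\infty=2\gamma\tau_0\,nN^2/\alpha .$$

Here $\tau_0$ is the segmental time, $\delta$ is the ratio of the screening length to the entanglement length, and $\gamma=1-O(\delta/\sqrt n)$ is the finite size factor of the RR friction. Define

$$\hat\omega=\frac1{1+q^2/2},\qquad \theta=\frac{q^2}{\hat\omega},\qquad r=\frac{4\theta}{\epsilon^2},\qquad \chi=\frac{e^{-q^2/6n}}{1+6\delta^2q^2/n},\qquad \langle\cdots\rangle=\frac{8\sqrt2}{3\pi}\int_0^\infty\! dq\,\hat\omega^3\cdots \tag{3}$$

The RR decay rate is $r$, and $\chi$ describes the constraint porosity. The moments needed below are $\langle1\rangle=1$, $\langle q^2\rangle=2/3$, $\langle q^4\rangle=4$ and $\langle\theta\rangle=8/3$.

In this notation the conformational memory function of FS is $\tau_0M(t)=\Phi(t)\langle\chi\,re^{-rt}\rangle$, where $\Phi$ is the normalized matrix stress relaxation function. With $\hat\Phi$ its Laplace transform, let

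$$\mu_l(s)=\langle q^l\chi\, r\,\hat\Phi(s+r)\rangle,\qquad l=0,2,4. \tag{4}$$

By eqn. (2), the transformed friction divided by the spring constant is the quadratic form

$$Z(s)[u]=\mu_0\int u'^2+\Big(\mu_4+\frac{\alpha}{2\gamma n}\Big)\frac1{N^2}\int u^2+\frac{\mu_2}{N}\,[u(0)^2+u(N)^2]. \tag{5}$$

The term $\alpha/2\gamma n$ is the bare Rouse friction.

PMC theory removes entanglement effects below the entanglement length. We therefore take $n$ to be an integer and restrict $Z$ to the constant mode $u_0$ and the internal modes

$$u_p=\frac{\sqrt{2N}}{\pi p}\cos\frac{\pi pj}{N},\qquad 1\le p\le n .$$

Higher modes follow Rouse dynamics.

In this basis the spring matrix is $\Pi={\rm diag}(0,1,\dots,1)$. The correlations $Y(t)$ of all modes with the initial internal modes obey $Z(s)[s\hat Y-Y(0)]+\Pi\hat Y=0$. The normalized internal block $C$ of $Y$ is thus given by

$$\hat C(s)=[s+\mathsf H(s)]^{-1},\qquad \mathsf H=(Z^{-1})_{\rm int}. \tag{6}$$

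The Schur complement $\mathsf H^{-1}[u]$ is the minimum of $Z[u+{\rm const}]$ over the constant. If $0\le\Phi\le1$, then $\mu_l(s)\le\langle q^l\rangle$ for $s\geq 0$. It follows that

$$\mu_0(s)\le\mathsf H(s)^{-1}\le\mu_0(s)+A,\qquad \frac1n{\rm Tr}\,A\le\bar A\equiv\frac{10}{9n}+\frac{\alpha}{12\gamma n^2}. \tag{7}$$

The constant matrix $A$ is the internal block of the last two terms of eqn. (5), taken at $\mu_4=4$ and $\mu_2=2/3$. The bound on its trace uses $\sum p^{-2}\le\pi^2/6$.

### B. Closure for the Matrix Constraints

As in FS, the stress is a sum of single chain terms whose correlations factorize in Gaussian fashion. The entangled modes then contribute $G_N\,n^{-1}{\rm Tr}\,C^2$ to the shear modulus, where $G_N=\varrho_mk_BT/N_e$. In a monodisperse melt this same function describes the matrix, so

$$\Phi(t)=\frac1n{\rm Tr}\,C(t)^2\qquad\text{for all }t. \tag{8}$$

Eqns. (4)–(6) and (8) are closed and contain no new parameter. The viscosity is

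$$\eta=\tfrac12G_N\tau_\infty\,\beta,\qquad\beta=2\hat\Phi(0).$$

The modes $p>n$ would add only $O(n^{-3})$ to $\beta$ and are omitted.

### C. Friction of a Frozen Matrix

For $\Phi=1$, the function $\mu_0(s)$ becomes $F(s)=\langle\chi r/(r+s)\rangle$. We write $h=1/F$. The FS closure is the equation $\beta_{\rm FS}=F(2/\beta_{\rm FS})$.

A superscript $\circ$ marks the case $\chi=1$. Set $v=\epsilon\sqrt{s/2}$ and $w=\sqrt{1+v}$. Then

$$F^\circ=\frac{16}{3\pi}\int_0^\infty\frac{y^2\,dy}{(1+y^2)^2\,(y^4+y^2+v^2/4)} .$$

The denominator equals $\prod_{i=1}^4(y^2+y_i^2)$, with $y_1=y_2=1$, $y_3+y_4=w$ and $y_3y_4=v/2$. By residues, the integral is $\frac\pi2\sum_iy_i/\prod_{i<j}(y_i+y_j)$. This gives the closed form

$$h^\circ=\frac{3w(1+w)^4}{16(2+w)}=1+\tfrac43v+b\,v^2,\qquad b=\frac{9w^3+54w^2+89w+32}{48(2+w)(1+w)^2}. \tag{9}$$

Comparing the two polynomials shows that $3/16\le b\le1/3$ for $w\ge1$.

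In what follows, $O(\cdot)$ refers to $n\to\infty$ at fixed $\alpha$ and $\delta$. It is uniform in the Laplace variables unless stated otherwise.

Both $\chi$ and $1/(r+s)$ decrease with $q$. Chebyshev's integral inequality then gives $1\ge F/F^\circ\ge\langle\chi\theta\rangle/\langle\theta\rangle=1-O(\epsilon^2)$. Hence

$$h(s)=1+a\sqrt s+O(\epsilon^2+\epsilon^2s),\qquad a=\frac{2\sqrt2}{3}\,\epsilon. \tag{10}$$

The density of rates is defined by $\langle\chi r\cdots\rangle=\int dr\,\nu(r)\cdots$. A change of variables gives $\nu=(a/\pi)\sqrt r\,\chi\hat\omega^{5/2}/(1+q^2)$. Since $q^2\le\epsilon^2r/4$,

$$\nu\le\frac a\pi\sqrt r,\qquad \nu=\frac a\pi\sqrt r\,[1+O(\epsilon^2r)],\qquad\int\frac{\nu}{r}\,dr\le1,\qquad\int\nu\,dr\le\frac{32}{3\epsilon^2}. \tag{11}$$

Eqn. (10) shows why the Markov approximation fails. The friction varies by $O(\epsilon)$ across the terminal frequencies $s\approx1$, which is the size of the effect being calculated.

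## 3. Constraint Release beyond the Markov Approximation

The following facts are standard (ref. 10, chapters 6 and 7).

- A Stieltjes function has the form ${\rm const}+\int\rho(dx)/(s+x)$, with a nonnegative constant and $\rho\ge0$.
- A positive function on $s>0$ is Stieltjes exactly when it continues analytically to the plane cut along $s\le0$, with nonpositive imaginary part in the upper half plane.
- The reciprocals of Stieltjes functions are called complete Bernstein functions. They are nondecreasing and concave.
- If $H$ is complete Bernstein, so are $s/H(s)$, $H(s+z)$ for $z\ge0$, and $H$ plus any constant that leaves it positive.

### A. Existence and Comparison of Solutions

Call $\Psi(t)=\int e^{-xt}\rho(dx)$ admissible if $\rho\ge0$ has mass at most one. Insert $\Psi$ for $\Phi$ in eqn. (4), and denote the resulting right side of eqn. (8) by $\mathcal T\Psi$.

For ${\rm Im}\,s>0$, eqn. (5) gives ${\rm Im}\,Z\le0$ and ${\rm Im}(sZ)>0$. So $Z$ is invertible, ${\rm Im}\,\mathsf H\ge0$ and ${\rm Im}\,\hat C<0$. On the positive axis, $\hat C>0$ and $s\hat C\to1$ at infinity. Hence $C(t)=\int e^{-xt}\rho_C(dx)$, with a positive semidefinite matrix measure of unit mass, and $\mathcal T\Psi$ is admissible. This type of argument is familiar from the mode coupling theory of glasses [11].

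Any two matrix functions with positive semidefinite measures $\rho_1$ and $\rho_2$ satisfy

$$\int_0^\infty\! dt\,e^{-zt}\,{\rm Tr}(C_2^2-C_1^2)=\int{\rm Tr}\big\{[\hat C_2-\hat C_1](z+x)\,[\rho_1+\rho_2](dx)\big\}. \tag{12}$$

Write $\Psi_1\preceq\Psi_2$ if $\hat\Psi_1(s)\le\hat\Psi_2(s)$ for all $s>0$. This implies $Z_1\le Z_2$, then $\mathsf H_1\ge\mathsf H_2$, then $\hat C_1\le\hat C_2$. Eqn. (12) now gives $\mathcal T\Psi_1\preceq\mathcal T\Psi_2$.

The iterates $\mathcal T^k0$, which start from Rouse dynamics, therefore increase. The iterates $\mathcal T^k1$, which start from the frozen matrix, decrease. By Helly's theorem and dominated convergence, both sequences tend to admissible fixed points.

The two fixed points coincide. In the time domain each solves

$$Z(\infty)\dot Y+\int_0^t\!dt'\,\mathsf K(t-t')\,\Phi(t-t')\,\dot Y(t')+\Pi Y=0,$$

where $\mathsf K$ is bounded, $Z(\infty)>0$, and $\Phi$ is quadratic in $Y$. On any finite interval, the difference of two solutions obeys $|\Delta\dot Y(t)|\le{\rm const}\int_0^t|\Delta\dot Y|$. It vanishes by Gronwall's lemma.

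There is thus a unique solution $\Phi$ for every $n$ and $\alpha$. Since $\mathcal T^k0\preceq\mathcal T^k\Psi\preceq\mathcal T^k1$, the iteration converges to $\Phi$ from every admissible $\Psi$. This yields the comparison principle

$$\Psi\preceq\mathcal T\Psi\ \Rightarrow\ \mathcal T\Psi\preceq\Phi,\qquad\qquad \mathcal T\Psi\preceq\Psi\ \Rightarrow\ \Phi\preceq\mathcal T\Psi. \tag{13}$$

The solution decays exponentially. Let $\Lambda=1+n\bar A$, which is bounded as $n\to\infty$, and suppose that $\Psi(t)\le e^{-2t/\Lambda}$. Then $Z$ is analytic for ${\rm Re}\,s>-2/\Lambda$, and $\mu_l\le\langle q^l\rangle$ on the real axis there. Eqn. (7) gives $\mathsf H\ge1/\Lambda$, so $\hat C$ has no singularity for $s>-1/\Lambda$. All decay rates of $C$ are then at least $1/\Lambda$, and $\mathcal T\Psi\le e^{-2t/\Lambda}$. Induction from $\Psi=0$ gives

$$\Phi(t)\le e^{-2t/\Lambda}. \tag{14}$$

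This confirms the expectation of FS that constraint release cuts off the long time tail of the frozen matrix theory.

### B. A Two-Sided Inequality for the Stress

We first need a rational lower bound, of the multipoint Padé type [12]. Let $B$ be a nonconstant complete Bernstein function, and let $0\le Q_0\le B(0)$. The function $s/(B-Q_0)$ is concave, so it lies below its tangent at any $z_0>0$. With $\Delta=B(z_0)-Q_0$, this reads

$$B(s)\ge Q(s)\equiv Q_0+\frac{s}{c_0+c_1s},\qquad c_0=\frac{z_0^2B'(z_0)}{\Delta^2}>0,\qquad c_1=\frac{\Delta-z_0B'(z_0)}{\Delta^2}\ge0. \tag{15}$$

Equality holds at $s=z_0$.

Now consider a scalar correlator $\hat\phi=1/(s+H)$, where $H$ is complete Bernstein and $H_0=H(0)>0$. Apply eqn. (15) to $B=H$, with the particular choice $Q_0=z_0=H_0$. Then $\hat\phi\le\hat R$, where

$$\hat R=\frac1{s+Q}=\frac{c_1s+c_0}{c_1s^2+(1+c_0+c_1H_0)s+c_0H_0}.$$

The function $R(t)$ is a positive sum of at most two exponentials, and its square can be integrated directly. Together with eqn. (12), this gives

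$$\int_0^\infty\!\phi^2dt\le\int_0^\infty\!R^2dt=\frac{c_0+c_1H_0}{2H_0(1+c_0+c_1H_0)}=\frac1{2Q(H_0)}=\frac1{2H(H_0)} .$$

For constant $H$ the result holds with equality. The Markov approximation would give $1/2H(0)$.

Apply this result to $e^{-zt/2}\phi$. The function $H(s)$ is then replaced by $z/2+H(s+z/2)$, and the bound becomes $1/[z+2H(z+H(z/2))]$. It remains valid if $H(z/2)$ is lowered to $H_0$.

A lower bound follows from the Cauchy–Schwarz inequality for $\phi$ and $e^{-yt}$ with weight $e^{-zt}$. For all $z\ge0$ and $y>0$, therefore,

$$\frac{z+2y}{[z+y+H(z+y)]^2}\le\int_0^\infty\! dt\,e^{-zt}\phi^2\le\frac1{z+2H(z+H_0)}. \tag{16}$$

To return to the chain, use eqns. (7) and (12). They bound $\mathcal T\Psi$ from below by the scalar problem with $H=1/\mu_0$. They bound it from above by the mean of the $n$ scalar problems with $H=1/(A_p+\mu_0)$, where the $A_p$ are the eigenvalues of $A$.

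For these problems the right side of eqn. (16) is $1/(z+2/T_p)$, with

$$T_p=A_p+\mu_0\Big(z+\frac1{A_p+\mu_0(0)}\Big).$$

As a function of $X$, the quantity $\mu_0(z+1/X)$ is a positive mixture of terms $X/[1+(z+x)X]$. So $T_p$ is increasing and concave in $A_p$, and so is $1/(z+2/T_p)$. Jensen's inequality allows each $A_p$ to be replaced by $\bar A$.

Define

$$H_+=\frac1{\mu_0},\qquad H_-=\frac1{\bar A+\mu_0},\qquad B(z)=2H_-\big(z+H_-(0)\big).$$

Every nonzero admissible $\Psi$ then obeys

$$\boxed{\ \frac{z+2y}{[z+y+H_+(z+y)]^2}\ \le\ \widehat{\mathcal T\Psi}(z)\ \le\ \frac1{z+B(z)}\ } \tag{17}$$

This inequality includes the Rouse friction, the end friction and the coupling between the modes.

## 4. General and Asymptotic Finite Size Results

### A. Bounds at Arbitrary Molecular Weight

For $\Psi=e^{-2t/\beta_+}$, one has $\mu_0(s)=F(s+2/\beta_+)$. Since $B$ increases, eqn. (17) gives $\mathcal T\Psi\preceq\Psi$ whenever $B(0)\ge2/\beta_+$. By eqn. (13),

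$$\beta\le\beta_+\qquad\text{if}\qquad\beta_+\ge\bar A+F\Big(\frac2{\beta_+}+\frac1{\bar A+F(2/\beta_+)}\Big). \tag{18}$$

The value $\beta_+=1+\bar A$ always qualifies. The second rate in the argument of $F$ is the relaxation rate of the tagged chain itself. It is missing from the FS closure.

For $\Psi=f^2e^{-2\lambda t}$ with $0<f<1$, one has $H_+(s)=h(s+2\lambda)/f^2$. Suppose that

$$h(s+2\lambda)\le\lambda f+f(1-f)\,s\qquad\text{for all }s\ge0. \tag{19}$$

Then $\hat C\ge f/(s+\lambda)$, so $\Psi\preceq\mathcal T\Psi\preceq\Phi$. Because $h$ is concave, its tangent at any point $x$ with $h'(x)<1/4$ supplies a solution of eqn. (19). Inserting that solution in eqn. (17) gives, for any $y>0$,

$$\beta\ge\frac{4y}{[\,y+h(y+2\lambda)/f^2\,]^2},\qquad f=\frac{1+\sqrt{1-4h'(x)}}2,\qquad\lambda=\frac{h(x)-xh'(x)}{f(2f-1)}. \tag{20}$$

### B. Asymptotic Expansion

We begin with a rough estimate of the friction. By eqn. (10) there is a constant $K$ such that $h(s+2\lambda)\le1+K\epsilon(1+s)$ for $\lambda\le2$. For small $\epsilon$, eqn. (19) therefore holds with $f=1-2K\epsilon$ and $\lambda=(1+K\epsilon)/f$. Together with $\beta_+=1+\bar A$, this encloses the friction of the true solution:

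$$h\Big(s+\frac2{1+\bar A}\Big)\le H_+(s)\le\frac{h(s+2\lambda)}{f^2}. \tag{21}$$

Also, $0\le H_+-H_-\le\min(\bar AH_+^2,H_+)$, with $\bar A=O(\epsilon^4)$. Use the first entry of the minimum for $s\le\epsilon^{-2}$ and the second for larger $s$. The result is

$$H_\pm(s)=1+a\sqrt{s+2}+O(\epsilon+\epsilon^2s). \tag{22}$$

Next, write $\hat\Phi(z)=1/(z+2)-W(z)$, and set

$$\Delta_+=H_+(z+1)-1,\qquad \Delta_-=H_-\big(z+H_-(0)\big)-1 .$$

Eqn. (17), with $\Psi=\Phi$ and $y=1$, implies

$$\frac{2\Delta_-}{(z+2)^2}-\frac{4\Delta_-^2}{(z+2)^2(z+2+2\Delta_-)}\ \le\ W(z)\ \le\ \frac{2\Delta_+}{(z+2)^2}. \tag{23}$$

By eqn. (22), both $\Delta_\pm$ equal $a\sqrt{z+3}+O(\epsilon+\epsilon^2z)$. Hence, for all $z\ge0$,

$$W(z)=\frac{2a\sqrt{z+3}}{(z+2)^2}+O\Big(\frac{\epsilon}{(z+2)^2}+\frac{\epsilon^2}{z+2}\Big). \tag{24}$$

We now feed this back into the exact relation

$$\mu_0(s)=F(s+2)-\int dr\,\nu(r)\,W(s+r),$$

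with $s$ in a bounded interval. The contributions to the integral follow from eqn. (11):

- The first error term of eqn. (24) gives $O(\epsilon a\int dr\,\sqrt r/(r+2)^2)=O(\epsilon^2)$.
- The second error term gives $O(\epsilon^2\int dr\,\nu/r)=O(\epsilon^2)$.
- The main term gives $O(a^2)$ for $r<1$, and $O(a\epsilon\int dr\,\nu/r)=O(\epsilon^2)$ for $r>\epsilon^{-2}$.
- For $1<r<\epsilon^{-2}$, its integrand is $(2a^2/\pi r)[1+O(1/r+\epsilon^2r)]$.

The last range produces a logarithm, and we find

$$\mu_0(s)=1-a\sqrt{s+2}-\ell+O(\epsilon^2),\qquad\ell=\frac{4a^2}\pi\ln\frac1\epsilon. \tag{25}$$

For bounded $z$, this sharpens the earlier estimate to $\Delta_\pm=a\sqrt{z+3}+\ell+O(\epsilon^2)$. The two sides of eqn. (23) now agree to $O(\epsilon^2)$, and

$$\hat\Phi(z)=\frac1{z+2}-\frac{2\,(a\sqrt{z+3}+\ell)}{(z+2)^2}+O(\epsilon^2). \tag{26}$$

## 5. Predictions for Transport Properties and Relaxation Times

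### A. Viscosity and Recoverable Compliance

Setting $z=0$ in eqn. (26) gives the main result,

$$\boxed{\ \beta=1-\frac{2\sqrt6}3\Big(\frac{\alpha^2}n\Big)^{1/4}-\frac{8}{9\pi}\,\frac\alpha{\sqrt n}\,\ln\frac n{\alpha^2}+O(n^{-1/2})\ } \tag{27}$$

The leading coefficient is 1.63 in place of the 4/3 of eqn. (1). The excess of the effective exponent over 3, between $n$ and any fixed multiple of $n$, grows asymptotically by the same factor $\sqrt{3/2}$.

The logarithm has a simple origin. The early stress decay, $1-\Phi\sim\sqrt t$, multiplies the $t^{-3/2}$ tail of the tracer kernel. An exponential $\Phi$ cannot produce this term.

The two sources of the leading correction can be separated by placing the chain in a matrix of degree of polymerization $P$, at fixed $N/P$. The matrix function is then the solution for $P$ with time rescaled by $(N/P)^3[1+O(\epsilon^2)]$. The estimates leading to eqn. (25) give

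$$\mu_0(s)=1-a\sqrt{s+2(N/P)^3}+O(\ell).$$

Eqn. (17) then shows that the integrated stress of the tracer is reduced by the factor

$$\beta_{\rm tr}=1-a\sqrt{1+2(N/P)^3}+O(\ell). \tag{28}$$

The same argument applies to a frozen matrix, $N/P=0$. The Markov approximation keeps only the second term under the root. An $n^{-1/4}$ correction thus survives even without constraint release.

The recoverable compliance of the melt is given by $J_e^0G_N=-\hat\Phi'(0)/\hat\Phi(0)^2$. By eqn. (14), the remainder in eqn. (26) has a bounded third derivative. A three-point difference formula with step $\epsilon^{2/3}$ then bounds its first derivative at $z=0$ by $O(\epsilon^{4/3})$. So $-4\hat\Phi'(0)=1-5a/\sqrt3+O(\epsilon^{4/3})$, and

$$J_e^0G_N=1+\tfrac13(1-\beta)+O(\epsilon^{4/3}). \tag{29}$$

This relation contains no material parameter. A single exponential would give $J_e^0G_N=1$.

### B. Effective Exponents at Intermediate Molecular Weights

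For accessible $n$, the parameter $\epsilon$ is not small, and the bounds are more useful than the expansion. The upper bound can be tightened with the trial function $\Psi=ge^{-x_1t}+(1-g)e^{-x_2t}$. For this function,

$$\mu_0(s)=gF(s+x_1)+(1-g)F(s+x_2),\qquad \frac1{\hat\Psi(z)}=z+Q_0+\frac z{d_0+d_1z},$$

where

$$Q_0=\frac1{\hat\Psi(0)},\qquad d_1=\frac1{gx_1+(1-g)x_2-Q_0},\qquad d_0=[gx_2+(1-g)x_1]\,d_1 .$$

Compute $c_0$ and $c_1$ from eqn. (15), using the function $B$ of eqn. (17). If $Q_0\le B(0)$, $c_0\le d_0$ and $c_1\le d_1$, then $\mathcal T\Psi\preceq\Psi$. Eqn. (13) then gives $\beta\le2/B(0)$.

We take the melt value $\alpha=3$ of FS, and $\delta=0$. As in their working formula for the viscosity, we set $\chi=1$ in $\mu_0$, which affects none of the arguments above. Every entry in the table is an evaluation of the closed form (9) at the stated arguments.

| | $n=100$ | $n=900$ |
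|---|---|---|
| $\epsilon^2$; $\bar A$ | 0.3; 0.01114 | 0.1; 0.001235 |
| $x$, $y$ in eqn. (20) | 30, 3 | 30, 1.7 |
| $f$, $\lambda$ | 0.900, 3.406 | 0.956, 2.094 |
| $g$, $x_1$, $x_2$; $z_0$ | 0.77, 5, 100; 20 | 0.88, 3.3, 140; 50 |
| $H_-(0)$, $B(z_0)$, $B'(z_0)$ | 2.808, 10.758, 0.1730 | 1.749, 8.523, 0.0698 |
| $Q_0<B(0)$ | 6.398 < 6.495 | 3.738 < 3.826 |
| $c_0<d_0$ | 3.64 < 3.82 | 7.62 < 7.74 |
| $c_1<d_1$ | 0.0473 < 0.0489 | 0.0566 < 0.0626 |
| **Bounds on $\beta$** | **0.260 to 0.308** | **0.500 to 0.523** |
| $\beta_{\rm FS}$ | 0.429 | 0.633 |

The FS value lies outside the allowed interval in both cases. At $n=100$ the viscosity is 28% to 40% below it. The effective exponent over this range obeys

$$3.22\le\frac{\ln[\eta(900)/\eta(100)]}{\ln9}\le3.32, \tag{30}$$

whereas the FS closure gives 3.18.

### C. Self and Tracer Diffusion

Under a weak steady force, all segments drift with the same mean velocity. The Einstein relation therefore requires eqn. (5) at $s=0$ and $u=1$. Since $q^4+2q^2=2\theta$, the diffusion constant relative to its Rouse value $D^R$ obeys

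$$\frac{D^R}D=1+\frac{2\gamma n}\alpha\,[\mu_4(0)+2\mu_2(0)]=1+\frac{4\gamma n}\alpha\,\langle\chi\theta\,r\hat\Phi(r)\rangle. \tag{31}$$

This is the center-of-mass friction $\Sigma$ that FS obtained from a separate projection. The difference between their functions $\Sigma$ and $\Sigma'$ is thus exactly the end friction. Eqn. (31) is monotone in $\hat\Phi$, so the trial functions above also bound $D$.

Let $D_s$ be the self diffusion constant and $D_\infty$ the value in a frozen matrix, where $r\hat\Phi(r)=1$. At fixed $q$, eqn. (21) gives $H_\pm(r+O(1))\to h^\circ$, evaluated at $v=\sqrt{2\theta}$. Both sides of eqn. (17) then yield

$$\theta\,[1-r\hat\Phi(r)]/\epsilon^2\to h^\circ/2 .$$

By eqn. (24), the left side is at most ${\rm const}\,(1+\theta)$, which has a finite average. Dominated convergence and $\langle\theta\rangle=8/3$ give

$$\frac{D_s}{D_\infty}=1+\frac{3I}{16}\,\frac\alpha{\sqrt n}+o(n^{-1/2}),\qquad I=\langle h^\circ\rangle=1+\tfrac43\langle v\rangle+\langle bv^2\rangle. \tag{32}$$

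Here $\langle v\rangle=32/9\pi$ and $\langle v^2\rangle=16/3$. The bounds on $b$ imply

$$3.50<I<4.29 .$$

The exponential $\Phi$ of FS gives $I=1$. It misses most of the stress relaxation on the RR time scale, where the center-of-mass friction is generated. The larger correction steepens $D_s(N)$ relative to $D_\infty(N)$. This is the direction of the melt data compiled after FS [2], although no fit is attempted here.

### D. Dielectric Relaxation Time

The end-to-end vector involves only odd modes. By reflection symmetry these do not couple to $u_0$, so $\hat C(0)=Z(0)$ on them. The normalized mode coefficients of this vector are those of $u=(j-N/2)/\sqrt N$.

Inserting this function in eqn. (5) gives the mean dielectric time,

$$\frac{\tau_{ee}}{\tau_\infty}=\mu_0(0)+\frac{\mu_4(0)}{12}+\frac{\mu_2(0)}2+O(1/n).$$

The remainder covers the Rouse friction and the mode cutoff. The bound used for eqn. (32), together with $\langle q^l(1-\chi)\rangle=O(\epsilon^2)$, gives $\mu_4(0)=4+O(\epsilon^2)$ and $\mu_2(0)=2/3+O(\epsilon^2)$. With eqn. (25),

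$$\frac{\tau_{ee}}{\tau_\infty}=\frac53-\frac43\,\epsilon-\frac{32}{9\pi}\,\epsilon^2\ln\frac1\epsilon+O(\epsilon^2). \tag{33}$$

Without the end friction, the constant would be 4/3. The FS amplitude $\lambda_\varepsilon=32/\alpha$ therefore becomes $40/\alpha$. The ratio $\tau_{ee}G_N/\eta$ tends to 10/3 instead of 8/3.

## 6. Discussion

The results above are derived statements about the PMC equations. The following physical approximations are inherited from refs. 6 and 8 and have not been tested here.

1. The force correlations are factorized, with the PMC vertex. Whether mode coupling approximations of this kind describe entanglement has been questioned [13].
2. The projected tracer dynamics is that of the RR model.
3. Entanglement friction acts only on the lowest $n$ internal modes and the center of mass.
4. The stress is a sum of Gaussian single chain contributions.
5. The matrix constraints decay with one function $\Phi(t)$ at all wavevectors.

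Within these assumptions, the $n^{-1/4}$ law of FS survives. The leading corrections to the viscosity and to self diffusion change, as does the asymptotic dielectric time. The values of $\alpha$ fitted in ref. 9 should therefore be redetermined. A given leading viscosity correction now corresponds to two thirds of the former $\alpha$.

The expansion in section 4.B uses the tracer dynamics only through eqns. (10) and (11) and the estimate $\bar A=O(\epsilon^4)$. Eqn. (29) consequently holds for any other projected dynamics with these properties, whatever its value of $a/\epsilon$. The bounds are valid at all $n$, but they become wide for weakly entangled chains. There the convergent iteration of section 3.A would have to be carried out numerically.

No claim is made that PMC theory describes real melts better than tube models. The present results do make a comparison sharper, because a disagreement can no longer be attributed to the three simplifications listed in the introduction. For example, recent simulations at $n=5$ to 50 find that the stress relaxation function is the square of the end-to-end correlator [14]. Since $\Phi\to e^{-2t}$, that relation would require $\tau_{ee}\to\tau_\infty$, which contradicts eqn. (33). If it persists for much longer chains, at least one of the five assumptions above must fail.
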